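\documentclass[11pt, reqno]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jap}[1]{\langle #1 \rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[Modified wave operators on $L^p$]{A short proof of the $L^p$ boundedness and unboundedness of modified wave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoshiya and Taira recently determined when the Isozaki--Kitada wave operators of $P=-\partial_x^2+V$, with $V$ slowly decaying, are bounded on $L^p(\R)$ at middle and high energies. They also showed that for negative Coulomb-like potentials the low energy part is bounded only for $p=2$. We give a short self-contained proof of both theorems, using only one integrable derivative of $V$. The positive result comes from solving a first order system in the Wiener algebra. All the negative results come from a single rescaling limit, in which the wave operator turns into the free Schr\"odinger propagator.
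\end{abstract}

\maketitle

\section{Introduction and Main results}

\subsection{Introduction}
Let $P_0=-\partial_x^2$ and $P=P_0+V$ on $L^2(\R)$, where $V$ is real and
\begin{equation}\label{eq:symbol}
|\partial_x^jV(x)|\lesssim\jap{x}^{-\mu-j}\qquad(j=0,1,2,\dots)
\end{equation}
for some $\mu>0$. For $\mu>1$ the evolutions of $P$ and $P_0$ are compared by the standard wave operators $\tilde W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itP}e^{-itP_0}$. For general $\mu$, Isozaki and Kitada \cite{IK} insert a time-independent modifier $J_\pm$ and consider
\[
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itP}J_\pm e^{-itP_0}.
\]
A version adapted to low energies is due to Derezi\'nski and Skibsted \cite{DS}.

Bounds for wave operators on $L^p$ carry estimates for functions of $P_0$ over to $P$, and they have been much studied since the work of Yajima \cite{Ya}. On the line, $\tilde W_\pm$ are bounded for $1<p<\infty$ if $V$ decays fast enough, by Weder \cite{We} and D'Ancona--Fanelli \cite{DF}. See \cite{HY} for the failure at the endpoints. The high energy part is bounded for all $p\in[1,\infty]$ as soon as $V\in L^1$ \cite[Lemma 2.1]{DF}.

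Slowly decaying potentials were treated by Hoshiya and Taira \cite{HT}, whose proof is the only one we know. It relies on their earlier estimates for Jost solutions and their energy derivatives, uniform down to zero energy, and on a stationary representation modelled on \cite{DS}. Unboundedness is then obtained from four different families of test functions, according as $p<2$ or $p>2$ and as the energy is middle or low.

The purpose of this paper is to prove their theorems more simply. We never differentiate the amplitude of an eigenfunction in the energy, we do not use resolvents, and one argument replaces the four constructions.

\subsection{Main results}
In place of \eqref{eq:symbol} we assume only its consequence
\begin{equation}\label{eq:V}
V\in C^1(\R;\R),\qquad V'\in L^1(\R),\qquad V(x)\to0\quad(|x|\to\infty).
\end{equation}
Put $M(x):=\frac12\int_0^xV(s)\,ds$. The operators $W_\pm$ are those of \cite{HT}, and their definition is recalled in Subsection \ref{sub:IK}.

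\begin{thm}[Middle and high energies]\label{thm:high}
Assume \eqref{eq:V}, and fix $\lambda_0>0$ with $|V|<\lambda_0^2$ on $\R$. Let $\psi\in C^\infty(\R;\R)$ be supported in $(2\lambda_0^2,\infty)$, and let $1\le p\le\infty$.

\noindent$(i)$ If $M$ is bounded and $\psi=1$ near $+\infty$, then $W_\pm\psi(P_0)$ are bounded on $L^p(\R)$.

\noindent$(ii)$ If $M$ is unbounded and $\psi\not\equiv0$ has compact support, then $W_\pm\psi(P_0)$ are bounded on $L^p(\R)$ exactly when $p=2$.
\end{thm}

\begin{thm}[Low energies]\label{thm:low}
Assume \eqref{eq:V} and $-V(x)\sim\jap{x}^{-\mu}$ with $0<\mu<2$. Let $\psi\in C_c^\infty([0,\infty);\R)$ be equal to $1$ near $0$, and let $1\le p\le\infty$. Then $W_\pm\psi(P_0)$ are bounded on $L^p(\R)$ exactly when $p=2$.
\end{thm}

\begin{remark}
For potentials satisfying \eqref{eq:symbol}, these are Theorems 1.1 and 1.3 of \cite{HT}. In the negative statements, the $L^p$ inequality fails already on Schwartz functions whose Fourier transforms have compact support away from $0$.
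\end{remark}

\subsection{Examples}
The following potentials satisfy \eqref{eq:V} but not \eqref{eq:symbol}.

\begin{example}
Let $V(x)=\jap{x}^{-\beta}\sin\jap{x}^{\alpha}$ with $0<\alpha<\beta$. The substitution $t=\jap{x}^\alpha$ shows that $M$ is bounded if and only if $\alpha+\beta\ge1$. This condition therefore decides which case of Theorem \ref{thm:high} occurs.
\end{example}

\subsection{Further observations}
In \cite[\S1.4]{HT} the possibility is raised that the wave operators of repulsive potentials $V\sim\jap{x}^{-\mu}$, $1<\mu<2$, are bounded at low energy for some $p\ne2$. For the standard wave operators, our rescaling argument rules this out. See Proposition \ref{prop:standard}, which is not used in the proofs of the theorems.

\subsection{Idea of the proof}
Let $y(x,\xi)=\int_0^x\sqrt{\xi^2-V(s)}\,ds$. We split a generalized eigenfunction into two waves, $u=ae^{iy}+be^{-iy}$. The amplitudes solve a linear system whose coefficients are $O(|V'|)$, so they have bounded variation in $x$. This splitting and its iteration series go back to Bremmer \cite{Br} and Atkinson \cite{At}. It shows that $u-e^{iy}$ is a superposition of incoming waves, and hence that $u$ is the kernel of $W_+$. Eigenfunctions were used in a related way by Christ and Kiselev \cite{CK} to construct modified wave operators for much rougher potentials.

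\noindent$(1)$ If $M$ is bounded, then $e^{\pm iy(x,\cdot)}$ are Fourier transforms of measures of uniformly bounded mass, and the same system can be solved in the Wiener algebra. Minkowski's inequality then gives the bound for all $p$ at once. For short range potentials, the Wiener algebra and Wiener's lemma have been used in this spirit in \cite{GS,DF,EKMT}.

\noindent$(2)$ If the dispersion $\partial_\xi^2y$ is large at a point $(x_n,\xi_n)$, we test $W_+$ on wave packets of frequency $\xi_n$ and spatial width $|\partial_\xi^2y|^{1/2}$. On this scale $W_+$ converges weakly to $e^{i\kappa D^2}$ with $\kappa\neq0$, which is unbounded on $L^p$ for every $p\ne2$. Rescaling a nonlinear phase to a quadratic one is H\"ormander's argument for Fourier multipliers \cite[\S1.3]{H1}. Passing $L^p$ bounds to a constant coefficient limit is the idea of transplantation, as in \cite{KST}.

From \cite{HT} we borrow the integration by parts in Lemma \ref{lem:M} and the choice of the points $x_n$ made there. The lemma is proved again below.

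\subsection{Notations}
We write $\jap{x}=(1+x^2)^{1/2}$, $D=-i\partial_x$, $\|\cdot\|_p$ for the norm of $L^p(\R)$, and $\hat f$ for the unitary Fourier transform. A prime denotes $\partial_x$, and $(\iota f)(x):=f(-x)$. The relation $A\lesssim B$ stands for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$.

\section{Modified wave operators and their eigenfunction representation}

\subsection{Isozaki--Kitada modifiers}\label{sub:IK}
Let $\Lambda=(\sqrt2\lambda_0,\infty)$ in the setting of Theorem \ref{thm:high}, and $\Lambda=(0,\infty)$ in that of Theorem \ref{thm:low}. In both cases $\xi^2>\sup V$ for $\xi\in\Lambda$. We put
\[
k(x,\xi):=\sqrt{\xi^2-V(x)},\qquad y(x,\xi):=\int_0^xk(s,\xi)\,ds,
\]
and record that
\begin{equation}\label{eq:disp}
\partial_\xi^2y(x,\xi)=-\int_0^x\frac{V(s)}{k(s,\xi)^3}\,ds.
\end{equation}
Fix $R_0>0$ and $\overline\chi\in C^\infty(\R;[0,1])$ with $\overline\chi=0$ on $(-\infty,1]$ and $\overline\chi=1$ on $[2,\infty)$. For $f\in L^2$ with $\hat f$ compactly supported in $\Lambda\cup(-\Lambda)$, the modifiers of \cite[\S2.1, \S4.1]{HT} are\footnote{In \cite[(2.1)]{HT} the phase of $J_-$ is printed with the opposite sign. We use the sign required by the property $\phi_\pm=x\xi+o(|x|)$ stated just after that formula. With the printed sign, $W_-$ would vanish.}
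\[
J_\pm f(x)=\frac1{\sqrt{2\pi}}\int_\R e^{i\sgn(\xi)y(x,\xi)}\,\overline\chi\big(\pm\sgn(\xi)\,x/R_0\big)\hat f(\xi)\,d\xi .
\]
For such $f$ one sets $W_\pm f=\lim_{t\to\pm\infty}e^{itP}J_\pm e^{-itP_0}f$, and then extends $W_\pm$ by continuity. Two symmetries are immediate from the definition:
\begin{equation}\label{eq:sym}
W_-f=\overline{W_+\bar f},\qquad W_+[V]=\iota\,W_+[\iota V]\,\iota,
\end{equation}
where the bracket indicates the potential. So it is enough to study $W_+$, and to describe it on positive frequencies.

\subsection{Generalized eigenfunctions}

\begin{lemma}\label{lem:ode}
Let $\xi>0$ and $\xi^2>\sup V$. The system
\begin{equation}\label{eq:system}
\begin{pmatrix}a\\ b\end{pmatrix}'=N\begin{pmatrix}a\\ b\end{pmatrix},\qquad
N:=q\begin{pmatrix}-1&e^{-2iy}\\ e^{2iy}&-1\end{pmatrix},\qquad q:=\frac{k'}{2k}=-\frac{V'}{4k^2},
\end{equation}
has a solution with $a(+\infty)=1$ and $b(-\infty)=0$. The function $u:=ae^{iy}+be^{-iy}$ satisfies $-u''+Vu=\xi^2u$. Moreover, $r:=b(+\infty)$ satisfies $|r|\le1$ and
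\begin{equation}\label{eq:tail}
|a(x)-1|+|b(x)-r|\le2\Big(\exp\Big(2\int_x^\infty|q|\,ds\Big)-1\Big).
\end{equation}
\end{lemma}

\begin{proof}
With $\rho:=q(ae^{iy}-be^{-iy})$, the system reads
\begin{equation}\label{eq:rho}
-a'e^{iy}=b'e^{-iy}=\rho.
\end{equation}
Any solution therefore gives $u'=ik(ae^{iy}-be^{-iy})$ and $u''=-k^2u$. In particular $\im(\bar uu')=k(|a|^2-|b|^2)$ does not depend on $x$.

Since $N$ is integrable, the series
\begin{equation}\label{eq:series}
\begin{pmatrix}a_0(x)\\ b_0(x)\end{pmatrix}:=\sum_{j=0}^\infty\int_{s_j<\dots<s_1<x}N(s_1)\cdots N(s_j)\begin{pmatrix}1\\0\end{pmatrix}ds_1\cdots ds_j
\end{equation}
converges, its $j$-th term being at most $(\int\|N\|)^j/j!$. It is a solution which tends to $(1,0)$ at $-\infty$ and has a limit at $+\infty$. As $k\to\xi$ at both ends,
\begin{equation}\label{eq:flux}
|a_0(+\infty)|^2-|b_0(+\infty)|^2=1.
\end{equation}
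We take $(a,b):=(a_0,b_0)/a_0(+\infty)$, so that $|r|\le1$. Gronwall's inequality, started from $+\infty$, gives \eqref{eq:tail}.
\end{proof}

If $I\subset\Lambda$ is a compact interval, the series converges uniformly on $\R\times I$. Hence $a$ and $b$ are bounded and continuous there, and $|\rho(x,\xi)|\lesssim|V'(x)|$.

\subsection{Representation of the modified wave operators}

\begin{proposition}\label{prop:rep}
Let $f\in L^2$, with $\hat f$ supported in a compact interval $I\subset\Lambda$. Then the limit $W_+f$ exists, and
\begin{equation}\label{eq:rep}
W_+f(x)=\frac1{\sqrt{2\pi}}\int u(x,\xi)\hat f(\xi)\,d\xi.
\end{equation}
\end{proposition}

\begin{proof}
For $g\in L^2(I)$ put $g_t(\xi):=e^{-it\xi^2}g(\xi)$. Let $Ug$, $Tg$ and $G_sg$ be the integrals of $g(\xi)$ against $(2\pi)^{-1/2}$ times
\[
u(x,\xi),\qquad e^{iy(x,\xi)},\qquad e^{-i|y(x,\xi)-y(s,\xi)|},
\]
respectively. Integrating \eqref{eq:rho} from $a(+\infty)=1$ and $b(-\infty)=0$, we find
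\begin{equation}\label{eq:LS}
Ug=Tg+\int_\R G_s\big(\rho(s,\cdot)g\big)\,ds.
\end{equation}

Consider the phase $\Phi(\xi)=|y(x,\xi)-y(s,\xi)|+t\xi^2$ with $t\ge0$. On compact subsets of $\Lambda$ we have $\partial_\xi\Phi\gtrsim|x-s|+t$, because $\partial_\xi k=\xi/k\gtrsim1$, and each higher derivative is $O(|x-s|+t)$. Two integrations by parts give
\begin{equation}\label{eq:nonstat}
\Big|\int e^{-i\Phi(\xi)}w(\xi)\,d\xi\Big|\le C_w(1+|x-s|+t)^{-2}\qquad(w\in C_c^\infty(\Lambda)).
\end{equation}
Take $t=0$ and $w\ge1_I$. Then the kernel of $TwT^*$ is $O(\jap{x-s}^{-2})$, so $T\colon L^2(I)\to L^2(\R)$ is bounded by Schur's test. On $x<s$ we have $G_sg=T(e^{-iy(s,\cdot)}g)$, and on $x>s$ the same holds with $y$ replaced by $-y$. Thus $G_s$ is bounded uniformly in $s$, and $U$ is bounded by \eqref{eq:LS}.

By \eqref{eq:nonstat} and density, $\|G_sg_t\|_2\to0$ as $t\to+\infty$ for each $s$ and each $g\in L^2(I)$. Dominated convergence in \eqref{eq:LS} gives $\|Ug_t-Tg_t\|_2\to0$. Now let $g=\hat f$ and $s=2R_0$. Then
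\[
|Tg_t-J_+e^{-itP_0}f|\le1_{\{x<s\}}|Tg_t|\le|G_s(e^{iy(s,\cdot)}g_t)|,
\]
and consequently $\|Ug_t-J_+e^{-itP_0}f\|_2\to0$.

Finally, $v(t):=Ug_t$ is a $C^1$ curve in $L^2$ with $i\partial_tv=-v''+Vv$. Hence $v(t)\in H^2$ and $v(t)=e^{-itP}Ug$. It follows that $e^{itP}J_+e^{-itP_0}f\to Ug$.
\end{proof}

\begin{remark}[The case $p=2$]\label{rem:L2}
The operators $W_\pm$ are isometric, which settles the case $p=2$ of both theorems. This is classical \cite{IK,DS}, and the usual proof works under \eqref{eq:V}. Indeed, let $g\in C_c^\infty(\Lambda)$. At $x=2t\omega$ the phase of $Tg_t$ is $t(2\omega\xi-\xi^2+o(1))$ as $t\to+\infty$. The error is small together with its $\xi$-derivatives, locally uniformly in $\omega$, because $V\to0$. By stationary phase \cite[Theorem 7.7.5]{H2}, $\sqrt{2t}\,|Tg_t(2t\omega)|\to|g(\omega)|$ locally uniformly. For large $|\omega|$, integration by parts gives $Tg_t(2t\omega)=O(|t\omega|^{-2})$. So $\|Ug\|_2=\lim\|Tg_t\|_2=\|g\|_2$. The images of positive and negative frequencies are orthogonal, since $J_+$ maps them to functions supported on disjoint half-lines.
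\end{remark}

\section{The middle and high energy regimes}

\begin{lemma}[cf.\ {\cite[Lemmas 3.2 and 3.5]{HT}}]\label{lem:M}
If $M$ is bounded, then $V\in L^2$. If $M$ is unbounded on $(0,\infty)$, there are $x_n\to\infty$ with $|M(x_n)|\to\infty$ and $\int_0^{x_n}V^2\,ds=o(|M(x_n)|)$.
\end{lemma}

\begin{proof}
Since $V=2M'$, we have $\frac12\int_0^xV^2\,ds=M(x)V(x)-\int_0^xMV'\,ds$, which gives the first claim. For the second, let $x_n$ maximize $|M|$ on $[0,n]$. Divide the identity at $x=x_n$ by $M(x_n)$. As $|M(s)/M(x_n)|\le1$ on $[0,x_n]$, the right-hand side tends to $0$ by dominated convergence.
\end{proof}

\subsection{The $L^p$-boundedness}
Let $\mathcal B$ be the Banach algebra of functions $m(\xi)=\int e^{-iz\xi}\,d\nu(z)$, normed by the total variation of the complex measure $\nu$. The Wiener algebra $\mathcal A\subset\mathcal B$ is the closed ideal given by the absolutely continuous measures. We use the following standard facts.
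\begin{itemize}
\item The norm of $m(D)$ on $L^p$ is at most $\|m\|_{\mathcal B}$, for $1\le p\le\infty$.
\item For $x\in\R$ we have $\|e^{ix\xi}\|_{\mathcal B}=1$, and $x\mapsto e^{ix\xi}m$ is continuous in $\mathcal A$ if $m\in\mathcal A$.
\item The Sobolev space $H^1(\R)$ embeds continuously in $\mathcal A$.
\item (Wiener's lemma \cite{Wi}) If $m\in1+\mathcal A$ has no real zero, then $1/m\in1+\mathcal A$.
\end{itemize}

Let $\mathcal V$ be the set of $m(x,\xi)$ such that $x\mapsto m(x,\cdot)\in\mathcal B$ is $C^1$ with $\int\|m'(x,\cdot)\|_{\mathcal B}\,dx<\infty$. It is an algebra, closed under the exponential. For $m\in\mathcal V$, the operator with symbol $m$ is
\begin{equation}\label{eq:BV}
m(x,D)=m(-\infty,D)+\int_\R1_{\{x>s\}}\,m'(s,D)\,ds.
\end{equation}
By Minkowski's inequality, it is bounded on $L^p$ for all $1\le p\le\infty$.

\begin{proof}[Proof of Theorem \ref{thm:high} $(i)$]
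We first extend $u$ to all real $\xi$ by switching off the potential. Take $\chi\in C^\infty(\R;[0,1])$ with $\chi=0$ on $(-\infty,\lambda_0]$ and $\chi=1$ on $\Lambda$. For $\xi>\lambda_0$, define $k,y,q,a,b,u$ as before, but with the potential $\chi(\xi)V$. This changes nothing on $\Lambda$. For $\xi\le\lambda_0$, put $k=\xi$ and $q=0$, so that $(a,b)=(1,0)$ and $u=e^{ix\xi}$.

From $k-\xi=-\chi V/(\xi+k)$ we obtain, with $h(\xi):=\chi(\xi)/\xi$,
\[
y=x\xi-M(x)h(\xi)+R(x,\xi),\qquad R'=-V^2\,\frac{\chi^2}{2\xi(\xi+k)^2},\qquad q=-V'\,\frac{\chi}{4k^2}.
\]
On $\supp\chi$ we have $k\sim\xi$ and $|\partial_\xi k|\lesssim1$, uniformly in $x$. Hence $h\in H^1$, and the two displayed fractions are bounded continuous functions of $x$ with values in $H^1(\R_\xi)\subset\mathcal A$. Since $V\in L^2$ by Lemma \ref{lem:M}, we get $R\in\mathcal V$. Since $M$ is bounded, we get $\sup_x\|e^{\pm2iy(x,\cdot)}\|_{\mathcal B}<\infty$.

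The entries of $N$ are therefore continuous in $x$ with values in $\mathcal A$, and their norms are $O(|V'(x)|)$. So the series \eqref{eq:series} converges in $\mathcal B$, and it gives $a_0,b_0\in\mathcal V$ and $a_0(+\infty)\in1+\mathcal A$. By \eqref{eq:flux}, $a_0(+\infty)$ has no zero. Wiener's lemma now shows that $a,b\in\mathcal V$. Thus $A:=ae^{iR}$ and $B:=be^{-iR}$ belong to $\mathcal V$, and
\[
u=e^{ix\xi}e^{-iMh}A+e^{-ix\xi}e^{iMh}B.
\]
Let $E$ be the operator given by the right-hand side of \eqref{eq:rep}, with the integral taken over all of $\R$. Put $\tilde B(x,\xi):=B(-x,\xi)$ and expand $e^{\mp iMh}$ in power series:
\[
E=\sum_{j=0}^\infty\frac{(iM)^j}{j!}\Big((-1)^jA(x,D)+\iota\,\tilde B(x,D)\Big)h(D)^j.
\]
By \eqref{eq:BV}, the series converges in operator norm on every $L^p$, $1\le p\le\infty$.

The operator $E$ equals $W_+$ on frequencies in $\Lambda$, by Proposition \ref{prop:rep}, and it is the identity on negative frequencies. Hence \eqref{eq:sym} yields
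\[
W_+\psi(P_0)=\big(E[V]+\iota\,E[\iota V]\,\iota-\mathrm{Id}\big)\psi(P_0).
\]
Since $\psi(\xi^2)\in1+C_c^\infty\subset\mathcal B$, the right-hand side is bounded on every $L^p$.
\end{proof}

\subsection{A criterion for unboundedness}
The next proposition applies to both choices of $\Lambda$.

\begin{proposition}\label{prop:scale}
Let $\psi$ be bounded and continuous. Suppose that $x_n,\xi_n,\delta_n>0$ satisfy
\begin{equation}\label{eq:H1}
\frac{\delta_n}{\xi_n}\to0,\qquad\delta_nx_n\to\infty,\qquad\varepsilon_n:=\frac1{\xi_n^2}\int_{x_n/2}^\infty|V'|\,ds\to0.
\end{equation}
Write $\xi=\xi_n+\delta_n\eta$. Suppose that, uniformly for $\eta$ in compact sets, $\xi\in\Lambda$ for large $n$ and
\begin{equation}\label{eq:H2}
\psi(\xi^2)\to\gamma\ne0,\qquad\delta_n^2\,(\partial_\xi^2y)(x_n,\xi)\to2\kappa\ne0,
\end{equation}
where $\gamma$ and $\kappa$ are constants. Then $W_+\psi(P_0)$ is unbounded on $L^p$ for every $p\in[1,\infty]\setminus\{2\}$.
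\end{proposition}

\begin{proof}
Suppose that it is bounded on $L^p$, with norm $C$. Fix $g$ with $\hat g\in C_c^\infty(\R)$. Put $c_n:=(\partial_\xi y)(x_n,\xi_n)$ and
\[
f_n(x):=e^{i\xi_nx}g\big(\delta_n(x-c_n)\big),\qquad
F_n(z):=e^{-iy(x,\xi_n)}\big(W_+\psi(P_0)f_n\big)(x)\Big|_{x=x_n+z/\delta_n}.
\]
The two dilations change the $L^p$ norm by inverse factors, so $\|F_n\|_p\le C\|g\|_p$. With $x=x_n+z/\delta_n$ and $\xi=\xi_n+\delta_n\eta$, Proposition \ref{prop:rep} gives, for large $n$,
\begin{gather*}
F_n(z)=\frac1{\sqrt{2\pi}}\int\big(a+be^{-2iy}\big)(x,\xi)\,e^{i\Theta_n(z,\eta)}\,\psi(\xi^2)\,\hat g(\eta)\,d\eta,\\
\Theta_n(z,\eta):=y(x,\xi)-y(x,\xi_n)-c_n\delta_n\eta.
\end{gather*}
All limits below are uniform for $(z,\eta)$ in compact sets.

\emph{The amplitudes.} By \eqref{eq:H1}, $\xi/\xi_n\to1$ and $x\ge x_n/2$ for large $n$. For $s\ge x_n/2$ we have $|V(s)|\le\varepsilon_n\xi_n^2$, so $k(s,\xi)/\xi_n\to1$ uniformly in such $s$. Hence $\int_x^\infty|q|\,ds\lesssim\varepsilon_n$, and \eqref{eq:tail} gives $a=1+o(1)$ and $b=r(\xi)+o(1)$.

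\emph{The phase.} Taylor's formula and \eqref{eq:H2} give $\Theta_n(0,\eta)\to\kappa\eta^2$. Moreover,
\[
\partial_z\Theta_n=\frac{k(x,\xi)-k(x,\xi_n)}{\delta_n}=\eta\,\frac{\xi+\xi_n}{k(x,\xi)+k(x,\xi_n)}\to\eta.
\]
Thus $\Theta_n\to z\eta+\kappa\eta^2$, and
\[
F_n(z)=\frac\gamma{\sqrt{2\pi}}\int\big(1+r(\xi)e^{-2iy(x,\xi)}\big)e^{i(z\eta+\kappa\eta^2)}\hat g(\eta)\,d\eta+o(1).
\]

\emph{The reflected wave.} Since $k/\xi_n\to1$, we have
\[
e^{-2iy(x,\xi)}=\frac{i\delta_n}{2\xi_n}\,\partial_ze^{-2iy(x,\xi)}+o(1).
\]
Pair $F_n$ with a test function of $z$ and integrate by parts. As $|r|\le1$ and $\delta_n/\xi_n\to0$, the term containing $r$ tends to $0$. Therefore $F_n\to\gamma e^{i\kappa D^2}g$ as distributions, and by duality
\[
|\gamma|\,\|e^{i\kappa D^2}g\|_p\le C\|g\|_p.
\]

This inequality extends by density to all Schwartz functions. Take $\hat g(\eta)=e^{-\zeta\eta^2}$ with $\re\zeta>0$. Then $\|g\|_p$ is a constant multiple of $|\zeta|^{1/p-1/2}(\re\zeta)^{-1/(2p)}$, and $e^{i\kappa D^2}$ replaces $\zeta$ by $\zeta-i\kappa$. Hence $|1-i\kappa/\zeta|^{1/p-1/2}\le C/|\gamma|$. Letting $\zeta\to0$ excludes $p<2$, and letting $\zeta\to i\kappa$ excludes $p>2$.
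\end{proof}

\subsection{Unboundedness in the middle energy regime}

\begin{proof}[Proof of Theorem \ref{thm:high} $(ii)$]
By \eqref{eq:sym} we may assume that $M$ is unbounded on $(0,\infty)$. Take $x_n$ from Lemma \ref{lem:M}, and pass to a subsequence on which $M(x_n)$ has a fixed sign $\sigma$. Choose $\xi_*\in\Lambda$ with $\psi(\xi_*^2)\ne0$, and put
\[
\xi_n:=\xi_*,\qquad\delta_n:=|M(x_n)|^{-1/2}.
\]
Since $\delta_n\to0$ and $|M(x_n)|\lesssim x_n$, condition \eqref{eq:H1} holds. On $\Lambda$ we have $k^{-3}=\xi^{-3}+O(|V|)$, so \eqref{eq:disp} gives
\[
\delta_n^2\,\partial_\xi^2y(x_n,\xi)=-2\sigma\xi^{-3}+O\Big(\delta_n^2\int_0^{x_n}V^2\,ds\Big)=-2\sigma\xi^{-3}+o(1).
\]
Thus \eqref{eq:H2} holds with $\kappa=-\sigma\xi_*^{-3}$, and Proposition \ref{prop:scale} applies.
\end{proof}

\section{The low energy regime}

\subsection{Unboundedness of the modified wave operators}

\begin{proof}[Proof of Theorem \ref{thm:low}]
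Put $\xi_n:=n^{-\mu/2}$ for $n\ge2$. Choose $x_n\ge n^2$ so large that $\varepsilon_n\to0$. (Under \eqref{eq:symbol}, $x_n=n^2$ will do.) Define $\delta_n>0$ by
\[
\delta_n^{-2}:=\partial_\xi^2y(x_n,\xi_n)=\int_0^{x_n}\frac{|V(s)|}{(\xi_n^2+|V(s)|)^{3/2}}\,ds.
\]
The integrand is at most $1/\xi_n$. On $[n,2n]$, where $|V|\sim\xi_n^2$, it is comparable to $1/\xi_n$. Hence $n/\xi_n\lesssim\delta_n^{-2}\le x_n/\xi_n$. Since $\mu<2$,
\[
(\delta_n/\xi_n)^2\lesssim n^{\mu/2-1}\to0,\qquad(\delta_nx_n)^2\ge\xi_nx_n\to\infty,
\]
which proves \eqref{eq:H1}.

Let $\xi=\xi_n+\delta_n\eta$ with $\eta$ in a compact set. Then $\psi(\xi^2)=1$ for large $n$. Because $V<0$, the ratio $k(s,\xi)/k(s,\xi_n)$ lies between $1$ and $\xi/\xi_n$ for every $s$, so it tends to $1$ uniformly. The integrand in \eqref{eq:disp} has constant sign, and therefore $\delta_n^2\,\partial_\xi^2y(x_n,\xi)\to1$. Thus \eqref{eq:H2} holds, and Proposition \ref{prop:scale} applies.
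\end{proof}

\subsection{Standard wave operators}
For $V\in L^1$, classical scattering theory \cite[Chapter 5]{Y} represents $\tilde W_+$ on positive frequencies by the formula \eqref{eq:rep}. Here $u$ is a solution of $-u''+Vu=\xi^2u$ with $u=e^{ix\xi}+r(\xi)e^{-ix\xi}+o(1)$ as $x\to+\infty$, and $|r|\le1$. This allows us to treat potentials of either sign.

\begin{proposition}\label{prop:standard}
Assume \eqref{eq:symbol} and $|V(x)|\gtrsim\jap{x}^{-\mu}$ with $1<\mu<2$, and let $\psi$ be as in Theorem \ref{thm:low}. Then $\tilde W_\pm\psi(P_0)$ are unbounded on $L^p$ for every $p\ne2$.
\end{proposition}

\begin{proof}
By conjugation it suffices to treat $\tilde W_+$. On a half-line where $V<\xi^2$, replace $y$ by the primitive $x\xi-\int_x^\infty(k-\xi)\,ds$ of $k$. Define $a,b$ there by $u=ae^{iy}+be^{-iy}$ and $u'=ik(ae^{iy}-be^{-iy})$. They solve \eqref{eq:system} and tend to $(1,r)$ at $+\infty$, so \eqref{eq:tail} holds. The proof of Proposition \ref{prop:scale} uses $a$, $b$ and $y$ only for $x\ge x_n/2$, where $|V|\le\varepsilon_n\xi_n^2$. It therefore applies unchanged, with $\Lambda=(0,\infty)$.

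Fix $\theta\in(\mu-1,\mu/2)$ and put
\[
x_n:=n,\qquad\xi_n:=n^{-\theta},\qquad\delta_n^{-2}:=\xi_n^{-3}\int_n^\infty|V|\,ds\sim n^{3\theta+1-\mu}.
\]
Then $\varepsilon_n\lesssim n^{2\theta-\mu}\to0$, $(\delta_n/\xi_n)^2\sim n^{\mu-1-\theta}\to0$ and $(\delta_nx_n)^2\sim n^{1+\mu-3\theta}\to\infty$, which is \eqref{eq:H1}. As $V$ has constant sign and $k/\xi_n\to1$ on $[n,\infty)$, we also have
\[
\delta_n^2\,\partial_\xi^2y(x_n,\xi)=\delta_n^2\int_n^\infty Vk^{-3}\,ds\to\sgn V,
\]
which gives \eqref{eq:H2}.
\end{proof}

\end{document}
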